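\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Sharp bounds on fermionic Casimir densities in a conical space\\
with a boundary of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum energy density of a Dirac field obeying the MIT bag condition is studied in $2+1$ dimensions without any assumption of symmetry. For a massless field inside a simply connected bag of arbitrary shape, which may contain conical points, we bound the energy density from above by an explicit integral of the curvature. The bound holds at every point with a flat neighborhood, and its constant is optimal. Inside a convex bag the energy density is negative for every mass, and in the massless case the center of a disk is extremal. Outside any unbounded convex obstacle with a connected boundary, other than a half-plane, the massless energy density is positive everywhere. A magnetic flux in a convex bag raises the upper bound by at most an explicit remainder. For a circle centered at a cone apex carrying a flux, the sign of the boundary-induced part is found at all radii.
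\end{abstract}

\section{Introduction}

Conical defects and reflecting boundaries both polarize the vacuum of a quantum field, even in regions where the geometry is flat. For Dirac fields in two spatial dimensions the two effects occur together in the long-wavelength description of graphene cones and flakes. The basic local characteristic of the polarized vacuum is the energy density $\varepsilon=\langle T_0^0\rangle_{\rm ren}$. It has been evaluated mainly in geometries where the variables separate.

Bezerra de Mello, Moraes and Saharian \cite{BMS} found the vacuum energy-momentum tensor on a cone with a magnetic flux at the apex and the MIT bag condition on a concentric circle. For a massless field they showed that, close to the circle, the energy density is negative inside and positive outside. The current and the condensate are known for the same geometry \cite{Curr} and for conical rings \cite{Rings}, and the cylindrical analog is treated in Ref.~\cite{Cyl}. For boundaries of general shape the leading divergence at the boundary is known \cite{Near}, but it does not control $\varepsilon$ at a finite distance. Quantum energy inequalities give lower bounds \cite{QEI} and cannot show that $\varepsilon$ is negative. On surfaces without boundary, sign results are available for holographic theories \cite{Holo}, and there are perturbative and numerical results for the total energy of free fermions \cite{FWW}.

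In the present paper we remove both the rotational symmetry and the restriction to points near the boundary. The general result is Eq.~(\ref{main}). For a massless field in a convex plane domain $\Omega$ with boundary curvature $\kappa$ it reads
\begin{equation}
\varepsilon(x)<-\frac{1}{256\pi}\oint_{\partial\Omega}\frac{\kappa(y)\,ds_y}{|x-y|^3}
\qquad\text{at every interior point }x. \label{intro}
\end{equation}
The constant cannot be improved, because near a circle the right-hand side reproduces the asymptotic formula of Ref.~\cite{BMS}. We know of no earlier pointwise bound of this kind.

The proof uses the ratio of the two components of the Green function at imaginary energy, regarded as a map into the hyperbolic plane. Such ratios are familiar as Gauss maps in the Weierstrass representation of surfaces \cite{Gauss}. The closest use of one is in the proof of the Dirac Faber--Krahn inequality by Ammari and Qiu \cite{AQ}, who combine a sphere-valued ratio for the first eigenspinor with the planar isoperimetric inequality. We also use the similarity principle \cite{Vekua}, as is done for massive Ising fermions \cite{Park}.

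The paper is organized as follows. In Sect.~\ref{sec:Green} the energy density is expressed through a Green function on a surface without boundary. The upper bounds for the interior region are derived in Sect.~\ref{sec:in}. The exterior region requires a different argument, which is given in Sect.~\ref{sec:out}. The magnetic flux is introduced in Sect.~\ref{sec:flux}, and Sect.~\ref{sec:conc} summarizes the results.

\section{Energy density and the Green function}
\label{sec:Green}

We consider the static spacetime $\mathbb R\times\Omega$. The bag $\Omega$ is a surface homeomorphic to a closed disk, with a smooth boundary of geodesic curvature $\kappa$. Its metric is smooth except at finitely many interior apices, near which it is a flat cone of opening angle $2\pi/q_k$, $q_k\geqslant1$. We call the bag \emph{convex} if $\kappa\geqslant0$ and the Gauss curvature is nonnegative. The observation point $x$ is any point with a Euclidean disk around it, and $r_0$ denotes the radius of a sufficiently small such disk. Until Sect.~\ref{sec:flux} there is no magnetic flux.

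In a conformal coordinate, $\Omega=\{|z|\leqslant1\}$ with the metric $w^2|dz|^2$. Near an apex, $w$ is $|z-z_k|^{1/q_k-1}$ times a smooth positive function. Writing the spinor as $\psi=w^{-1/2}\chi$, we have the Hamiltonian and the bag condition \cite{BM}
\begin{equation}
H=D+m\sigma_3,\qquad
D=-\frac{2i}{w}\begin{pmatrix}0&\partial\\ \db&0\end{pmatrix},\qquad
\chi_2=iz\chi_1\ \text{ on }|z|=1, \label{H}
\end{equation}
with $m\geqslant0$. Under changes of coordinate, $\chi_1\,dz^{1/2}$ and $\chi_2\,d\bar z^{1/2}$ are invariant. For $q_k\geqslant1$ and zero flux there are no square integrable irregular modes, so no condition is needed at the apices.

Let $\lambda=\sqrt{m^2+\omega^2}$, and let $I_\nu$, $K_\nu$ be the modified Bessel functions. In the flat disk, the kernel of $(H^2+\omega^2)^{-1}$ differs from its Minkowskian counterpart by a smooth matrix which solves $(\Delta-\lambda^2)(\cdot)=0$ in each argument. We define
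\begin{equation}
c_m(\omega)=\pi\lim_{y\to x}\operatorname{tr}\Big[(H^2+\omega^2)^{-1}(y,x)-\frac{1}{2\pi}K_0(\lambda|y-x|)\Big],\qquad c=c_0 .
\end{equation}
The sum over negative-energy modes for the energy density is the trace of the kernel of $(H-|H|)/2$. Differential operators do not contribute at separated points, and $|E|/2=\pi^{-1}\int_0^\infty d\omega\,[1-\omega^2/(E^2+\omega^2)]$. After subtraction of the Minkowskian part one has
\begin{equation}
\varepsilon(x)=\frac1{\pi^2}\int_0^\infty d\omega\,\omega^2c_m(\omega). \label{eps}
\end{equation}
The integral converges absolutely, as noted after Eq.~(\ref{local}).

It is useful to have $c_m$ in terms of a quadratic form. Let $f\geqslant0$ be a smooth radial function supported in the flat disk, with $\int fI_0(\lambda r)\,dA=1$, and let $e_1,e_2$ be the basis spinors. The mean value property gives
\begin{equation}
\pi\sum_{k=1,2}\langle fe_k,(H^2+\omega^2)^{-1}fe_k\rangle=X_f+c_m(\omega), \label{smear}
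\end{equation}
where $X_f=\iint f(y)f(y')K_0(\lambda|y-y'|)\,dA\,dA'$. Integration by parts with the bag condition shows that
$\|H\psi\|^2=\|D\psi\|^2+m^2\|\psi\|^2+m\oint|\psi|^2ds$.
Hence $(H^2+\omega^2)^{-1}\leqslant(D^2+\lambda^2)^{-1}$, and by Eq.~(\ref{smear})
\begin{equation}
c_m(\omega)\leqslant c(\lambda). \label{mass}
\end{equation}
For upper bounds it is therefore enough to study the massless operator.

We remove the boundary by doubling. Let $\Sigma$ be the sphere obtained by gluing two copies of $\Omega$, so that $w(z)=w(1/\bar z)/|z|^2$ for $|z|>1$. The reflection
\[
(\mathcal R\chi)_1(z)=-iz^{-1}\chi_2(1/\bar z),\qquad
(\mathcal R\chi)_2(z)=i\bar z^{-1}\chi_1(1/\bar z)
\]
is a unitary involution commuting with $D$ on $\Sigma$. On spinors with $\mathcal R\chi=\chi$ the operator $D$ reduces to the bag operator (\ref{H}). The matrix $\sigma_3$ anticommutes with both $\mathcal R$ and $D$. Consequently, if $N$ is the kernel of $(D^2+\lambda^2)^{-1}$ in the bag, the kernel on $\Sigma$ equals $(N+\sigma_3N\sigma_3)/2$ for points of $\Omega$. Thus $c(\lambda)$ is the same for $\Omega$ and $\Sigma$.

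On $\Sigma$ we introduce the Green spinor $\chi=(2\pi/i\lambda)(D-i\lambda)^{-1}\delta_xe_2$. Away from $x$ it obeys
\begin{equation}
2\db\chi_1=-\lambda w\chi_2,\qquad 2\partial\chi_2=-\lambda w\chi_1. \label{sys}
\end{equation}
The symmetry $\chi\to\sigma_1\bar\chi$ shows that the two diagonal entries contribute equally to $c$. In the Cartesian coordinate $\zeta=re^{i\theta}$ centered at $x$ we then have
\begin{equation}
\chi_1=K_1(\lambda r)e^{-i\theta}+s_1,\qquad
\chi_2=K_0(\lambda r)+s_2,\qquad s_2(x)=c(\lambda), \label{pole}
\end{equation}
with smooth functions $s_1$ and $s_2$.

The geometry will enter through the curvature measure $\cK=-\Delta\ln w\,d^2z$ of $\Sigma$, whose total mass is $4\pi$. It consists of $2\kappa\,ds$ on the seam and, on each copy of $\Omega$, of the Gauss curvature and the masses $2\pi(1-1/q_k)$ at the apices. Let $d(y)$ be the distance from $x$ to $y$ in $\Sigma$, and let $r_{\max}$ be its maximum. For $y\in\Omega$ this is the distance measured inside $\Omega$. We put
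\begin{equation}
\Theta(r)=\cK(\{d<r\}),\qquad h_x(r)=r-\frac1{2\pi}\int_0^r\Theta(t)\,dt,\qquad r\geqslant0 . \label{Theta}
\end{equation}

\section{Energy density inside a boundary of arbitrary shape}
\label{sec:in}

\subsection{Rotationally symmetric surfaces}

We shall compare $\Sigma$ with surfaces $dr^2+h^2(r)d\theta^2$. A Lipschitz function $h$ on $[0,\infty)$ will be called a \emph{profile} if $h'\geqslant-1$, $h=r$ near $r=0$, and for some $r_*>0$ one has $h>0$ on $(0,r_*)$ and $h=r_*-r$ near and beyond $r_*$. On such a surface the ratio of the radial parts of $\chi_2$ and $\chi_1$ obeys
\begin{equation}
G'=G/h-\lambda(1-G^2). \label{Ric}
\end{equation}
Let $G$ be the solution equal to $I_1/I_0$, with argument $\lambda(r_*-r)$, near $r_*$. Since $G'<0$ at $G=0$ and $G'>0$ at $G=1$, this solution extends backwards to $(0,r_*)$ with $0<G<1$. Near $r=0$ it has the form
\begin{equation}
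G=\frac{K_0(\lambda r)+c[h]\,I_0(\lambda r)}{K_1(\lambda r)-c[h]\,I_1(\lambda r)}, \label{ch}
\end{equation}
which defines the $\lambda$-dependent constant $c[h]$.

In the unit disk with the hyperbolic metric $2|d\gamma|/(1-|\gamma|^2)$, the circle $|\gamma|=G$ has length $2\pi S$ and encloses the area $A_h$, where $S=2G/(1-G^2)$ and $A_h=4\pi G^2/(1-G^2)$. From Eq.~(\ref{Ric}),
\begin{equation}
S'=\sqrt{1+S^2}\,(S/h-2\lambda),\qquad A_h'=2\pi S\,(S/h-2\lambda). \label{Ah}
\end{equation}
Wherever $S\leqslant\lambda h$ we have $(S-\lambda h)'\leqslant\lambda(1-\sqrt{1+S^2})<0$. Once nonpositive, $S-\lambda h$ would therefore decrease strictly up to $r_*$, where it has to vanish. It follows that
\begin{equation}
S>\lambda h\quad\text{on }(0,r_*). \label{S}
\end{equation}

\subsection{Comparison inequality}

We now show that
\begin{equation}
c(\lambda)\leqslant c[h]\qquad\text{for every profile }h\geqslant h_x. \label{comp}
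\end{equation}
First we assume that the metric on the sphere $\Sigma$ is smooth. The seam and the apices are restored afterwards.

Take a coordinate with $x$ at $z=0$. For real $\vartheta$, the function $F=e^{i\vartheta}\chi_1+e^{-i\vartheta}\bar\chi_2$ satisfies $2\db F=-\lambda w\bar F$. The ratio $\db F/F$, set to zero where $F=0$, is bounded by a multiple of $(1+|z|^2)^{-1}$. Its Cauchy transform $s$ is therefore bounded, and $e^{-s}F$ is holomorphic for $z\ne0$. This function is $O(1/|z|)$ both at zero and at infinity, so it is a multiple of $1/z$. The multiple is nonzero by Eq.~(\ref{pole}). Hence $F\,dz^{1/2}$ has no zeros on $\Sigma$. Since $\vartheta$ is arbitrary, $|\chi_1|\neq|\chi_2|$ everywhere, and Eq.~(\ref{pole}) shows that $|\chi_2|<|\chi_1|$. As a result,
\[
\gamma=\bar\chi_2/\chi_1
\]
is a continuous map from $\Sigma$ into the hyperbolic disk. It is smooth away from $x$, and $\gamma(x)=0$.

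From Eq.~(\ref{sys}) we get $2\db\gamma=-\lambda w(1-|\gamma|^2)\bar\chi_1/\chi_1$. Let $p_1,p_2$ be the derivatives of $\gamma$ along an oriented orthonormal frame, multiplied by $2/(1-|\gamma|^2)$. Then $|p_1+ip_2|=2\lambda$. For the Jacobian $J=\operatorname{Im}(\bar p_1p_2)$ of $\gamma$ this implies
\begin{equation}
J\geqslant|p_2|^2-2\lambda|p_2|\geqslant2(t-\lambda)|p_2|-t^2\qquad\text{for every real }t. \label{Jac}
\end{equation}

Two geometric facts are needed. The first is the Fiala--Hartman theorem \cite{Fiala}. For almost every $r<r_{\max}$ the ball $\{d<r\}$ is bounded by finitely many piecewise smooth closed curves. Their total length $\ell(r)$ is at most $\int_0^r[2\pi\mathsf e(t)-\Theta(t)]\,dt$, where $\mathsf e(t)\leqslant1$ is the Euler characteristic of the ball of radius $t$. Thus
\begin{equation}
\ell(r)\leqslant2\pi h_x(r)\leqslant2\pi h(r). \label{FH}
\end{equation}
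In particular, $h_x\geqslant0$ on $[0,r_{\max}]$, and $r_{\max}\leqslant r_*$.

The second fact is the hyperbolic isoperimetric inequality \cite{Oss}: a set of area $A$ has perimeter at least $\mathcal I(A)=\sqrt{4\pi A+A^2}$. Put
\[
A(r)=\int_{d<r}J\,dA,\qquad L(r)=\oint_{d=r}|p_2|\,ds,
\]
with the second vector of the frame tangent to the curve. The winding number $\mathcal N$ of the image curve has hyperbolic integral $A(r)$ and total variation at most $L(r)$. We apply the isoperimetric inequality to each set $\{\mathcal N\geqslant k\}$, $k=1,2,\ldots$, and add the results. Since $\mathcal I$ is increasing and subadditive, $L(r)\geqslant\mathcal I(A(r))$ whenever $A(r)>0$.

By the coarea formula, $A$ is absolutely continuous and $A'=\oint_{d=r}J\,ds$. At almost every $r$ with $A\geqslant A_h$ we have $L\geqslant\mathcal I(A_h)=2\pi S$. Taking $t=S/h$ in Eq.~(\ref{Jac}) and using Eqs.~(\ref{Ah}), (\ref{S}) and (\ref{FH}), we find
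\begin{equation}
A'\geqslant2(t-\lambda)L-t^2\ell\geqslant4\pi(t-\lambda)S-2\pi t^2h=A_h'.
\end{equation}
If $A-A_h$ were positive at some radius, it would thus be nondecreasing from there up to $r_{\max}$. This is impossible, because the area form of the disk is exact and so $A(r_{\max})=0$. Hence $A\leqslant A_h$ for all $r\leqslant r_{\max}$.

For small $r$ we evaluate $A=\oint2\operatorname{Im}(\bar\gamma\,d\gamma)/(1-|\gamma|^2)$ with the help of Eq.~(\ref{pole}):
\[
A(r)=4\pi\lambda^2r^2\,[K_0(\lambda r)+c(\lambda)]^2\,[1+O(r)].
\]
The same formula holds for $A_h$, with $c[h]$ in place of $c(\lambda)$. Taking square roots and using $rK_0(\lambda r)\to0$, we obtain Eq.~(\ref{comp}) for smooth metrics.

For the actual double, take a coordinate with $x$ at infinity. Define $\ln w_n$ by convolving $\ln w$ with a nonnegative radial mollifier of width $1/n$. The new metrics are smooth, and $w_n=w$ near $x$, where $\ln w$ is harmonic. Away from the apices $w_n/w\to1$ uniformly. Near them $w_n\leqslant{\rm const}\cdot w$, since $-\ln|z-z_k|$ is superharmonic. It follows that the distance functions converge uniformly and that $w_n\to w$ in $L^p$ for some $p>2$. The new curvature measures are the mollifications of $\cK$, so $\Theta_n\to\Theta$ boundedly at all but countably many $r$. Since $\Theta_n=\Theta=4\pi$ for large $r$, the functions $h_{x,n}$ converge to $h_x$ uniformly on $[0,\infty)$.

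The corresponding constants $c^{(n)}(\lambda)$ converge to $c(\lambda)$. To see this, let $D_S$ be the Dirac operator of the round sphere, which is invertible, and let $W\in L^p$ be the conformal factor relative to the round metric. The equation $(D-i\lambda)\chi=fe_k$ reads $(1-i\lambda D_S^{-1}W)\chi=D_S^{-1}Wfe_k$. On continuous spinors, $D_S^{-1}W$ is compact and depends continuously in norm on $W\in L^p$. The homogeneous equation has only the zero solution, because $\langle\chi,D_S\chi\rangle$ is real. The solution therefore depends continuously on $W$, and by Eq.~(\ref{smear}) so does $c(\lambda)$.

Finally, take $r_0$ so small that $h=r$ on $[0,r_0]$. Let $\beta(r)$ be smooth and nondecreasing, equal to $0$ for $r\leqslant r_0/2$ and to $1$ for $r\geqslant r_0$. For $\eta>0$ the function $h+\eta\beta$ is a profile, and it dominates $h_{x,n}$ for large $n$. Hence $c(\lambda)\leqslant c[h+\eta\beta]$. Solutions of Eq.~(\ref{Ric}) depend continuously on $\eta$, so the limit $\eta\to0$ completes the proof of Eq.~(\ref{comp}).

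\subsection{Bound in terms of the curvature}

It remains to estimate $c[h]$. We introduce
\[
G_0=\frac{K_0(\lambda r)}{K_1(\lambda r)},\qquad
P(r)=\exp\Big[-\int_0^r\Big(\frac1{h(t)}-\frac1t\Big)dt\Big].
\]
The function $G_0$ solves Eq.~(\ref{Ric}) with $h=r$. The function $P$ is independent of $\lambda$, equals $1$ near $r=0$, and vanishes linearly at $r_*$. Subtracting the two Riccati equations gives
\[
\big[\lambda rK_1^2P\,(G_0-G)\big]'=\lambda rK_0K_1P'-\lambda^2rK_1^2P\,(G_0-G)^2 .
\]
The expression in square brackets vanishes at $r_*$. By Eq.~(\ref{ch}) and the Wronskian relation, it tends to $-c[h]$ as $r\to0$. Therefore
\begin{equation}
c[h]\leqslant\int_0^{r_*}dr\,\lambda rK_0(\lambda r)K_1(\lambda r)P'(r). \label{cP}
\end{equation}
We insert Eqs.~(\ref{comp}) and (\ref{cP}) into Eq.~(\ref{eps}) with $m=0$. Using $\int_0^\infty t^3K_0K_1\,dt=\frac32\int_0^\infty t^2K_0^2\,dt=3\pi^2/64$, we get
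\begin{equation}
\varepsilon(x)\leqslant\frac3{64}\int_0^{r_*}\frac{P'(r)}{r^3}\,dr. \label{epsP}
\end{equation}

The dependence on $h$ can be made linear by means of the identities
\begin{gather*}
-P'=\frac{P^2}{r}\Big(\frac rh-1\Big)+\frac12\big[(1-P)^2\big]',\\
P^2\Big(\frac rh-1\Big)+(1-P)^2=1-\frac hr+\frac rh\Big(P-\frac hr\Big)^2 .
\end{gather*}
After an integration by parts they give
\begin{align}
-\int_0^{r_*}\frac{P'}{r^3}\,dr
&=\int_0^{r_*}\Big[P^2\Big(\frac rh-1\Big)+\frac32(1-P)^2\Big]\frac{dr}{r^4}+\frac1{2r_*^3}\notag\\
&\geqslant\int_0^{r_*}\frac{r-h}{r^5}\,dr+\frac1{2r_*^3}
=\int_0^\infty\frac{r-h}{r^5}\,dr+\frac1{12r_*^3}. \label{Hardy}
\end{align}
No assumption on the sign of $r-h$ has been made. Now we choose
\[
h(r)=r-\frac1{2\pi}\int_0^r\min\{\Theta(t),4\pi\}\,dt+\eta\beta(r).
\]
This function dominates $h_x+\eta\beta$, so it is positive on $(0,r_{\max}]$. Its slope is at least $-1$ and equals $-1$ beyond $r_{\max}$. It is therefore a profile, and $r_*$ stays bounded as $\eta\to0$. Equations (\ref{epsP}) and (\ref{Hardy}) now give the main result: \emph{for a massless field in any bag, convex or not, and at every point with a flat neighborhood,}
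\begin{equation}
\boxed{\ \varepsilon(x)<-\frac{3}{512\pi}\int_0^\infty\min\{\Theta(r),4\pi\}\,\frac{dr}{r^4}\ } \label{main}
\end{equation}
For a plane domain, $\Theta(r)$ is twice the integral of $\kappa$ over the part of the boundary with $d<r$.

\subsection{Convex bags}

For a convex bag $\cK\geqslant0$, so $\Theta\leqslant4\pi$, and the right-hand side of Eq.~(\ref{main}) equals $-(512\pi)^{-1}\int\cK(dy)/d^3(y)$. Keeping only the seam and the apices of $\Omega$, at distances $r_k$ from $x$, we find
\begin{equation}
\varepsilon(x)<-\frac1{256\pi}\oint_{\partial\Omega}\frac{\kappa(y)\,ds_y}{d^3(y)}-\sum_k\frac{1-1/q_k}{256\,r_k^3}. \label{convex}
\end{equation}
This contains Eq.~(\ref{intro}).

Both numerical coefficients are optimal. At a small distance $\delta$ from a circle of radius $a$, the first term behaves as $-1/(128\pi a\delta^2)$. This is exactly the leading term of $\varepsilon$ obtained in Ref.~\cite{BMS}. To test the second term we let $a\to\infty$ on a single cone with $1<q<2$. At a distance $r$ from the apex, $\varepsilon$ then tends to the boundary-free value \cite{BMS}
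\[
\frac{q\cos(q\pi/2)}{4\pi^2r^3}\int_0^\infty\frac{dy}{\cosh^3y}\,\frac{\sinh(qy)\sinh y}{\cosh(2qy)-\cos(q\pi)} .
\]
As $q\to1$ the integral tends to $\pi/32$, and this value behaves as $-(q-1)/(256r^3)$.

A second sharp bound follows from Eq.~(\ref{comp}). Let $\bar a=(4\pi)^{-1}\int d(y)\,\cK(dy)$ be the mean distance from $x$ to the curvature. For a convex plane domain, $\bar a=(2\pi)^{-1}\oint|x-y|\kappa\,ds$. By Jensen's inequality,
\[
h_x(r)=r-\frac1{2\pi}\int(r-d(y))_+\,\cK(dy)\leqslant\min\{r,2\bar a-r\}.
\]
The right-hand side is the profile of a doubled disk of radius $\bar a$. For this profile $G=I_1/I_0$ at $r=\bar a$, and Eq.~(\ref{ch}) gives
\[
c[h]=-V(\lambda\bar a),\qquad V=\frac{I_0K_0-I_1K_1}{I_0^2+I_1^2}.
\]
Here $V>0$ by Eq.~(\ref{cP}), since $P$ decreases from $1$ to $0$. Combining this with Eq.~(\ref{mass}), we conclude that \emph{for every convex bag and every $m\geqslant0$,}
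\begin{equation}
\varepsilon(x)\leqslant-\frac1{\pi^2}\int_m^\infty d\lambda\,\lambda\sqrt{\lambda^2-m^2}\,V(\lambda\bar a)<0. \label{disk}
\end{equation}
For $m=0$ the middle expression is the energy density at the center of a disk of radius $\bar a$; see Eq.~(\ref{circ}) below with $q=1$, $\alpha=0$ and $r=0$. Among all convex bags and points with a given $\bar a$, the center of the disk thus has the largest massless energy density.

\section{Energy density outside a convex boundary}
\label{sec:out}

Let $C$ be a closed unbounded convex set in the plane whose boundary is a single smooth curve, not a straight line. We consider a massless field in the region $\Omega$ outside $C$. The double $\Sigma$ is now complete and conformally a plane. Equations (\ref{eps}), (\ref{sys}) and (\ref{pole}) remain valid, and the Green spinor is square integrable away from $x$. We bound $c(\lambda)$ from below by constructing a trial version of the map $\gamma$.

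We start with an auxiliary function $\rho$ on $\Sigma$. On the sheet containing $x$ we put $\rho(y)=|y-x|$. On the other sheet we put $\rho(y)=\sup|y-x'|$, where $x'$ runs over $x$ and its mirror images in the tangent lines that separate $x$ from $C$. The two expressions agree on $\partial C$. Also $|\nabla\rho|\leqslant1$, and $\rho\to\infty$ at infinity.

On each sheet $\ln\rho$ is subharmonic. At a point of the seam, the sum of the derivatives of $\rho$ along the normals pointing into the two sheets is nonnegative. Indeed, if the tangent line there does not separate $x$ from $C$, both derivatives are nonnegative. If it does, the supremum is attained by the mirror image $x'$ in this line, and the normal derivatives of $|y-x|$ and $|y-x'|$ cancel. Consequently,
\begin{equation}
\Delta\ln\rho=2\pi\delta_x+\mu,\qquad\mu\geqslant0. \label{mu}
\end{equation}
The measure $\mu$ is not zero on the open second sheet. If it were, then for each mirror image $x'$ the function $\ln\rho-\ln|y-x'|$ would be nonnegative and superharmonic there. This function vanishes along the ray from $x$ reflected at the point of tangency, so it would vanish identically. That cannot hold for two different $x'$, and at least two exist because $\partial C$ is not a line.

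Fix $\eta<r_0/2$. For $\rho>\eta$ we put $v_0=-\ln G_0(\rho)$ and $\mathbf n=\nabla\rho$. For $\rho<\eta$ we put $v_0=-\ln[G_0(\eta)\rho/\eta]$ and $\mathbf n=0$. Then $v_0>0$, and Eq.~(\ref{Ric}) for $G_0$ gives
\begin{equation}
-\nabla v_0+2\lambda\,\mathbf n\sinh v_0=\nabla\ln\rho. \label{v0}
\end{equation}
Take a large $R$ and a coordinate disk $B\subset\Sigma$ containing $\{\rho\leqslant R+1\}$. In $B$ we solve
\begin{equation}
\operatorname{div}\mathbf j=2\pi\delta_x,\qquad
\mathbf j=-\nabla v+2\lambda\,\mathbf n\sinh[v],\qquad v|_{\partial B}=0, \label{v}
\end{equation}
where $[v]=\max\{0,\min\{v,v_0\}\}$. The nonlinear term is bounded and Lipschitz in $v$. Schauder's fixed point theorem in $L^2(B)$ therefore provides a solution which differs from the Dirichlet Green function by an element of $H_0^1(B)$.

Testing Eq.~(\ref{v}) with the negative part of $v$ shows that $v\geqslant0$. On the set $v>v_0$ we have $\mathbf j-\nabla\ln\rho=-\nabla(v-v_0)$. Testing $\operatorname{div}(\mathbf j-\nabla\ln\rho)=-\mu$ with $(v-v_0)_+$ then shows that $v\leqslant v_0$. Thus $[v]=v$, and $u=v_0-v\geqslant0$ obeys
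\begin{equation}
-\Delta u+\operatorname{div}(Uu\,\mathbf n)=\mu,\qquad0\leqslant U\leqslant2\lambda\cosh v_0, \label{u}
\end{equation}
where $Uu=2\lambda(\sinh v_0-\sinh v)$.

The disk $B$ is simply connected and $\mathbf j$ has flux $2\pi$ around $x$. Hence the rotation of $\mathbf j$ through $\pi/2$ is the gradient of a phase $\phi$ defined modulo $2\pi$. The function $\tilde\gamma=e^{-v+i\phi}$ is single valued, $|\tilde\gamma|\leqslant1$, and
\[
2|\db\tilde\gamma|=we^{-v}|\mathbf j+\nabla v|\leqslant\lambda w(1-|\tilde\gamma|^2).
\]
For $\rho<\eta$ it is holomorphic in $\zeta$ and vanishes at $x$. We fix the additive constant in $\phi$ so that $\tilde\gamma'(0)=G_0(\eta)e^{u(x)}/\eta$.

Now put $Q=\bar\chi_2\chi_1-\tilde\gamma\chi_1^2$. By Eq.~(\ref{sys}),
\begin{align}
2\operatorname{Re}\db Q&=-\lambda w\big(|\chi_1|^2+|\chi_2|^2\big)+2\lambda w\operatorname{Re}(\tilde\gamma\chi_1\chi_2)-2\operatorname{Re}(\chi_1^2\db\tilde\gamma)\notag\\
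&\leqslant-\lambda w|\bar\chi_2-\tilde\gamma\chi_1|^2\leqslant0 .
\end{align}
We integrate this over $\rho>\eta$ with a cutoff that falls linearly from $1$ to $0$ between $\rho=R$ and $\rho=R+1$. The result is
\[
\operatorname{Im}\oint_{\rho=\eta}Q\,d\zeta\geqslant-2\int_{\rho>R}|\psi|^2dA,\qquad\psi=w^{-1/2}\chi .
\]
The right-hand side tends to zero as $R\to\infty$. From Eq.~(\ref{pole}), $\chi_1^2=(\lambda\zeta)^{-2}+2s_1(x)/(\lambda\zeta)+O(\ln r)$. By Cauchy's formula the left-hand side equals
\[
\frac{2\pi}{\lambda}\big[K_0(\lambda\eta)+c(\lambda)-\tilde\gamma'(0)/\lambda\big]+O(\eta\ln\eta),
\]
uniformly in $R$. Since $tK_1(t)<1$, we have $\tilde\gamma'(0)/\lambda\geqslant K_0(\lambda\eta)[1+u(x)]$. Therefore
\begin{equation}
c(\lambda)\geqslant K_0(\lambda\eta)\,u(x)-o(1),\qquad\eta\to0,\ R\to\infty. \label{lower}
\end{equation}

This already shows that $c(\lambda)\geqslant0$. To obtain strict positivity, let $\bar u(r)$ be the mean of $u$ over the circle of radius $r\leqslant r_0$ about $x$. Then $\bar u(\eta)=u(x)$. Since $\mu=0$ in the flat disk, Eq.~(\ref{u}) gives $\bar u'\leqslant2\lambda\bar u\cosh v_0=-\bar u\,[\ln(rK_0K_1)]'$ for $r>\eta$. Hence
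\[
K_0(\lambda\eta)\,u(x)\geqslant\lambda r_0K_0(\lambda r_0)K_1(\lambda r_0)\,\bar u(r_0).
\]
Next we test Eq.~(\ref{u}) with a fixed smooth function, supported in a small disk of the second sheet, whose integral against $\mu$ is positive. This bounds the integral of $u$ over that disk from below. The function $u$ is a nonnegative supersolution of an equation whose coefficients are uniformly bounded on compact sets not containing $x$. For such functions, the weak Harnack inequality bounds the integral over a disk by a constant times the infimum over the concentric disk of half the radius \cite[Theorem 8.18]{GT}. Applied along a fixed chain of disks, it gives a positive lower bound for $\bar u(r_0)$ which is independent of $\eta$ and $R$.

It follows from Eq.~(\ref{lower}) that $c(\lambda)>0$ for all $\lambda>0$. By Eq.~(\ref{eps}), \emph{for a massless field,}
\begin{equation}
\varepsilon(x)>0\qquad\text{at every point outside }C. \label{ext}
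\end{equation}

\section{Effects of a magnetic flux}
\label{sec:flux}

\subsection{Convex boundary of arbitrary shape}

Near a flux in the plane the energy density is positive \cite{BMS}, so Eq.~(\ref{convex}) cannot hold unchanged. Let $H_A$ be the Hamiltonian in a convex bag with a static vector potential that can be gauged away within a distance $b$ of $x$. Farther away the field is arbitrary. It may contain thin fluxes with any self-adjoint conditions imposed on them. Let $\delta<b$ be the radius of a Euclidean disk about $x$ that contains the support of $f$, and put $\tau=b-\delta$.

We use finite propagation speed, in the manner of Ref.~\cite{CGT}. The bag condition lets no current through the boundary, so signals travel with speed at most one. In the gauge just described, $e^{itH_A}fe_k=e^{itH}fe_k$ for $|t|\leqslant\tau$. The expectation values of $\cos(tH_A)$ and $\cos(tH)$ in $fe_k$ then coincide for $|t|\leqslant2\tau$. The same is true for the function of the Hamiltonian defined by
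\[
\frac{\cosh(2\omega\tau)-\cos(2E\tau)}{E^2+\omega^2}
=\frac1\omega\int_0^{2\tau}dt\,\sinh[\omega(2\tau-t)]\cos(Et).
\]
The numerator lies between $2\sinh^2(\omega\tau)$ and $2\cosh^2(\omega\tau)$. With $c_A$ defined for $H_A$ as $c_m$ is for $H$, Eq.~(\ref{smear}) gives
\begin{equation}
X_f+c_A(\omega)\leqslant\coth^2(\omega\tau)\,[X_f+c_m(\omega)]. \label{local}
\end{equation}
The same argument compares any of our geometries with the plane, in both directions. For a suitable $\tau$ it gives $|c_m|\leqslant X_f/\sinh^2(\omega\tau)$, which proves the convergence of Eq.~(\ref{eps}).

For a convex bag we have shown that $c_m<0$. Concentrating $f$ on the circle $r=\delta$, we have $X_f\to K_0(\lambda\delta)/I_0(\lambda\delta)\leqslant K_0(\omega\delta)$. Hence, \emph{for every mass and every flux,}
\begin{equation}
\varepsilon_A(x)\leqslant\varepsilon(x)+\frac1{\pi^2\tau^3}\int_0^\infty dt\,\frac{t^2K_0(t\delta/\tau)}{\sinh^2t}, \label{flux}
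\end{equation}
where $\varepsilon(x)$ obeys Eq.~(\ref{disk}) and, for $m=0$, Eq.~(\ref{convex}). For $\delta\ll\tau$ the remainder behaves as $\ln(\tau/\delta)/(6\tau^3)$. Near a boundary point with $\kappa>0$ it is negligible compared with the first term of Eq.~(\ref{convex}).

\subsection{Circular boundary}

In the geometry of Ref.~\cite{BMS} the sign of the boundary-induced part $\varepsilon_{\rm b}$ can be read off at all radii. Let $a$ be the radius of the circle and $r$ the distance from the apex. Let $\alpha$, assumed not to be a half-integer, be the flux in units of the flux quantum. Put $\nu=q|j+\alpha|-1/2$ for $j=\pm1/2,\pm3/2,\ldots$, and $Z_\nu=I_\nu K_\nu-I_{\nu+1}K_{\nu+1}$. For $r<a$ the result of Ref.~\cite{BMS} is
\begin{equation}
\varepsilon_{\rm b}=-\frac q{2\pi^2}\sum_j\int_m^\infty d\lambda\,
\frac{\sqrt{\lambda^2-m^2}}{U_\nu(\lambda a)}
\Big\{m[I_\nu^2+I_{\nu+1}^2](\lambda r)+\lambda W_\nu(\lambda a)[I_\nu^2-I_{\nu+1}^2](\lambda r)\Big\}, \label{circ}
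\end{equation}
where
\begin{align*}
U_\nu(t)&=t(I_\nu^2+I_{\nu+1}^2)+2maI_\nu I_{\nu+1},\\
W_\nu(t)&=tZ_\nu+ma(I_{\nu+1}K_\nu-I_\nu K_{\nu+1}).
\end{align*}
For $r>a$ and $m=0$ it is
\[
\varepsilon_{\rm b}=\frac q{2\pi^2}\sum_j\int_0^\infty d\lambda\,\lambda^2Z_\nu(\lambda a)\,
\frac{[K_{\nu+1}^2-K_\nu^2](\lambda r)}{[K_{\nu+1}^2+K_\nu^2](\lambda a)} .
\]
For $\nu>-1/2$ one has $I_{\nu+1}/I_\nu<K_\nu/K_{\nu+1}<1$ \cite{Segura}, so $Z_\nu>0$. The Wronskian relation $I_{\nu+1}K_\nu+I_\nu K_{\nu+1}=1/t$ then gives $\lambda W_\nu(\lambda a)>-m$, and the expression in braces exceeds $2mI_{\nu+1}^2(\lambda r)$. Thus \emph{$\varepsilon_{\rm b}<0$ for all $0<r<a$ and $m\geqslant0$, while $\varepsilon_{\rm b}>0$ for all $r>a$ when $m=0$.}

\section{Conclusion}
\label{sec:conc}

We have obtained pointwise bounds on the fermionic vacuum energy density without separating variables. For a massless field in a simply connected bag of any shape, the upper bound is Eq.~(\ref{main}). It depends only on how much curvature lies within each distance of the observation point. For convex bags it reduces to Eq.~(\ref{convex}), in which the boundary and the apices contribute additively and with optimal coefficients. The asymptotic formula found near a circle in Ref.~\cite{BMS} is the limiting case of this inequality. The comparison with a disk, Eq.~(\ref{disk}), shows that the energy density in a convex bag stays negative for every mass.

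In the exterior region the sign is reversed. We have proved this for a massless field outside unbounded convex obstacles, Eq.~(\ref{ext}), and for the boundary-induced part outside a circle on a cone with a flux. For a convex bag of general shape, the increase of the energy density due to a flux is bounded by Eq.~(\ref{flux}); we do not claim that this remainder is optimal.

Two questions are left open. The first is the sign outside a bounded convex obstacle other than a disk. The double is then a cylinder, and the phase constructed in Sect.~\ref{sec:out} need not be single valued. The second concerns the individual vacuum stresses. For a massless field their sum equals $-\varepsilon$ and is covered by our bounds, but we have not estimated them separately.

\end{document}
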